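# Thermal Light Dark Matter from a Minimal $U(1)_X$ Sector in the NMSSM with Gauge Mediation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge mediation can generate a light $U(1)_X$ sector alongside the next-to-minimal supersymmetric standard model (NMSSM). It is difficult, however, to make the light dark matter of such a sector an acceptable thermal relic. We show that anomaly cancellation restricts the options severely. With a cubic superpotential, no $A$- or $B$-terms and no massless states, the familiar three-field model is the only possibility. We then require a singlet-free sector whose fermions are all heavier than the dark photon and include a Majorana state protected by the gauge symmetry. We prove that this needs at least six superfields, and that with six the charges must be $\pm1,\pm2,\pm4$. In this sector one type of Yukawa coupling breaks $U(1)_X$ radiatively and lifts both the dark Higgs bosons and the dark Higgsinos. A 7 GeV Majorana fermion then obtains the observed density by $p$-wave freeze-out, with no new mass scale. Its late-time annihilation and nuclear scattering are each more than an order of magnitude below present limits.

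## 1 Introduction

A dark sector with a small gauge coupling feels supersymmetry (SUSY) breaking only weakly. Its masses can therefore lie at the GeV scale when the visible superpartners lie at the TeV scale [1–3]. Kang, Li, Liu, Tong and Yang [4] used this idea in the NMSSM with gauge mediated SUSY breaking (GMSB). They proposed a singlet-free $U(1)_X$ sector with radiative symmetry breaking, calculable kinetic mixing and a Dirac light dark matter (LDM) particle of about 7 GeV. The thermal abundance was too small for their preferred couplings, so they supplied it by the late decay of a right-handed sneutrino.

That construction now faces three difficulties.

1. Its nucleon cross section, about $10^{-40}\,{\rm cm}^2$, was aimed at CoGeNT and DAMA/LIBRA and is excluded by xenon experiments [5].
2. Restoring the thermal abundance by weakening the couplings leaves $s$-wave annihilation, which the cosmic microwave background (CMB) excludes at this mass [6].
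3. Its light fields cannot satisfy gauge invariance and both anomaly conditions without a singlet, as we show in Section 2.1.

Most other scale-free models use the three-field superpotential $NHH'$ [7–11]. Its dark Higgs boson is degenerate with the dark photon $X$ at tree level. Thus whenever a fermion can annihilate to $XX$, the $s$-wave channel to $X$ and a dark Higgs boson [12] is open too. The model also has a neutralino no heavier than $X$, whose slow decay to a light gravitino endangers big-bang nucleosynthesis (BBN) [8]. It has therefore been studied with a dark asymmetry [9], a heavy gravitino [8, 10] or weak-scale masses [11].

In this work we determine the smallest singlet-free sector that avoids these features and show that it gives thermal LDM. Two ingredients are known: a field of larger charge can drive a dark Higgs mass-square negative [3], and fermions annihilate to Goldstone boson pairs in the $p$-wave [13]. Anomaly-free $U(1)$ spectra have been classified without SUSY [14], and accidental symmetries of supersymmetric $U(1)$ models were studied in [15]. To our knowledge, the two uniqueness results below and the resulting model are new. We do not attempt to explain CoGeNT, DAMA/LIBRA or the cosmic ray anomalies.

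The paper is organized as follows. Section 2 constructs the model, Section 3 studies its phenomenology, and Section 4 concludes. Appendix A proves the uniqueness of the six-field sector, Appendix B derives the annihilation amplitudes, and Appendix C solves the renormalization group equations (RGEs).

## 2 Model Building

The visible sector is the $Z_3$-invariant NMSSM, with singlet $S$ and $\langle S\rangle=v_s$. There are two messenger pairs $f_i=(T_i,D_i)$ and $\bar f_i$ in the $\mathbf 5+\bar{\mathbf 5}$ of $SU(5)$:

$$W_{\rm mess}=Z\sum_{i=1,2}\left(\xi_T\bar T_iT_i+\xi_D\bar D_iD_i\right)+S'\left(\lambda_TT_1\bar T_2+\lambda_DD_1\bar D_2\right).\tag{2.1}$$

The background spurion $Z$ has scalar component $M$ and auxiliary component $F=\Lambda M$, and we take $\xi_{T,D}\simeq1$. The second term generates the singlet soft terms needed for electroweak breaking. The field $S'$ may be the heavy field $\bar H_h$ of [4], or $S$ itself [16].

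Unlike [4], we give $f_1$ and $f_2$ the same $U(1)_X$ charge $Q_f$, so $S'$ is neutral. The messenger parity $f_1\leftrightarrow\bar f_2$, $f_2\leftrightarrow\bar f_1$ forbids a Fayet–Iliopoulos (FI) term from the messengers. We take $\Lambda$, $M$ and $v_s$ as inputs.

### 2.1 Fixing the Field Content of the Dark Sector

Consider $n$ dark chiral superfields $\phi_i$ with commensurate charges $Q_i$ and a superpotential $W$ that is cubic in these fields. Since the messengers are vector-like, anomaly cancellation requires

$$\sum_iQ_i=0,\qquad\sum_iQ_i^3=0.\tag{2.2}$$

In a vacuum $\phi_0$ the dark photon has $m_X^2=2g_X^2|Q\phi_0|^2$. The mass matrix of the gaugino and the chiral fermions is

$$\mathcal M_F=\begin{pmatrix}m_{\tilde X}&\sqrt2g_X(Q\phi_0)^\dagger\\ \sqrt2g_X(Q\phi_0)^*&W_{ij}\end{pmatrix},\qquad W_{ij}=W_{ijk}\phi_0^k.\tag{2.3}$$

If $W_{ij}$ has a unit null vector $z$, then $|\mathcal M_F(0,z)^T|\le m_X$, so some fermion is no heavier than $X$. Avoiding such a fermion requires $\det W_{ij}\neq0$.

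The light sector of [4] has $W=\lambda_lH\bar H_lH_l$ with $N$ flavors. Gauge invariance gives $Q_{H_l}+Q_{\bar H_l}=-Q_H$. The first condition in Eq. (2.2) then forces $N=1$, and the second forces $Q_{H_l}Q_{\bar H_l}=0$. The same three fields emerge under much weaker assumptions.

**(I)** *Suppose the only soft terms are a gaugino mass and Hermitian scalar masses, with an FI term allowed. If a vacuum breaks $U(1)_X$ and has no massless particle at tree level, then $n=3$ and the charges are proportional to $(1,0,-1)$.*

To prove this, note that the scalar potential is invariant under a common phase rotation of all fields, because $W$ is homogeneous. This gives a physical Goldstone boson unless $\phi_0$ is an eigenvector of $Q$. We may therefore take $\phi_0$ along a single field $H$ of charge 1. Then $W_{ij}\ne0$ only if $Q_i+Q_j=-1$, and

$$\det\mathcal M_F=m_{\tilde X}\det W_{ij}-m_X^2\det\widehat W_{ij},\tag{2.4}$$

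where $\widehat W$ omits the row and column of $H$.

A nonzero term in $\det W_{ij}$ would give a permutation $\sigma$ with $Q_i+Q_{\sigma(i)}=-1$ for all $i$. Summing gives $2\sum Q_i=-n$, contrary to Eq. (2.2). Hence $\det\widehat W_{ij}\neq0$. The same argument now gives $2(\sum Q_i-1)=-(n-1)$, so $n=3$. For three charges with zero sum, $\sum Q_i^3=3Q_1Q_2Q_3$, so one charge vanishes. This proves (I).

The three-field model has $\det W_{ij}=0$. Removing its light neutralino therefore requires both a different field content and a holomorphic soft term. The minimal field content is given by our second result, proved in Appendix A.

**(II)** *Suppose the sector has no singlet and, in a vacuum that breaks $U(1)_X$, every fermion is heavier than $X$. Suppose also that some field charged under the unbroken discrete gauge group has a Majorana mass term. Then $n\ge6$. If $n=6$, the charges are proportional to $(\pm1,\pm2,\pm4)$.*

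We accordingly introduce $(H,\Phi,\chi)$ with charges $(2,-4,-1)$, and $(H',\Phi',\chi')$ with the opposite charges. Their most general cubic superpotential is

$$W_{\rm dark}=\frac y2H^2\Phi+\frac\eta2H\chi^2+\frac{y'}2H'^2\Phi'+\frac{\eta'}2H'\chi'^2.\tag{2.5}$$

All six fields transform like $S$ under the NMSSM $Z_3$, which forbids mass terms.

We impose a second symmetry $Z_3'$. Under it $H,\Phi,\chi,\bar f_1,f_2$ have charge 1, $Z$ has charge $-1$, and all other fields are neutral. The leading operator connecting the two halves of Eq. (2.5) is then

$$\Delta W=\frac{ZS}{M_P}\left(c_HHH'+c_\Phi\Phi\Phi'+c_\chi\chi\chi'\right),\tag{2.6}$$

with $M_P=2.4\times10^{18}$ GeV. It supplies the required holomorphic soft term:

$$V\supset-B\,HH'+{\rm h.c.},\qquad B=c_H\frac{Fv_s}{M_P}.\tag{2.7}$$

We take all $c_i$ to be of order 0.1. The accompanying supersymmetric masses, of order $B/\Lambda$, are then about 10 keV in our example. The four Yukawa couplings, $B$ and $m_{\tilde X}$ can all be made positive by rephasing, so CP violation in the dark sector is negligible.

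### 2.2 Generating Negative Soft Mass-Squares for the Dark Higgs Fields

The standard GMSB boundary conditions [17], with messenger index $N_X=20Q_f^2$, are

$$m_{\tilde X}=N_X\frac{g_X^2\Lambda}{16\pi^2},\qquad m_i^2(M)=Q_i^2m_0^2,\qquad m_0=\sqrt{2N_X}\,\frac{g_X^2\Lambda}{16\pi^2}.\tag{2.8}$$

The trace $\sum Q_im_i^2$ vanishes by Eq. (2.2) and stays zero at one loop. Symmetry breaking is instead driven by $y$. The field $\Phi$ starts with four times the mass-square of $H$, while $y$ lowers $m_H^2$ twice as fast as $m_\Phi^2$.

Appendix C gives the solution for general $y$ and $\eta$. For $\eta\ll y$, its value at the dark scale $\mu_d$ is

$$m_H^2=4m_0^2\left[1-\frac{3y^2(\mu_d)}{4\pi^2}\ln\frac M{\mu_d}\right].\tag{2.9}$$

The soft mass-squares of $\Phi$ and of the scalar $\tilde\chi$ stay positive. The primed fields behave in the same way.

For $M=3\times10^{10}$ GeV and $\mu_d=100$ GeV, Eq. (2.9) is negative when $y>0.82$. There is no Landau pole below $M_{\rm GUT}=2\times10^{16}$ GeV when $y<0.98$. This interval is an infrared quasi-fixed point, reached from any $y(M_{\rm GUT})\gtrsim1.5$.

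### 2.3 Predicting the Kinetic Mixing Parameter $\theta$

As in [4], we assume $\theta=0$ and $\xi_T=\xi_D$ at $M_{\rm GUT}$. A chiral superfield of mass $m$ and hypercharge $Q_Y$ contributes $g_Xg_YQQ_Y\ln(M_{\rm GUT}/m)/8\pi^2$ to $\theta$ [1, 8]. Each triplet pair has $\sum QQ_Y=-2Q_f$ and each doublet pair has $+2Q_f$. Thus, up to a sign convention,

$$\theta=\frac{Q_fg_Xg_Y}{2\pi^2}\,\Delta,\qquad\Delta=\ln\frac{\xi_T(M)}{\xi_D(M)}.\tag{2.10}$$

Gauge interactions alone split the messengers [17], so no higher-dimensional operator is needed:

$$16\pi^2\frac{d\ln(\xi_T/\xi_D)}{d\ln\mu}=-\sum_aC_ag_a^2,\qquad C_a=\left(-\tfrac13,-3,\tfrac{16}3\right).\tag{2.11}$$

We have dropped the messenger Yukawa terms. They enter only through triplet–doublet differences, which vanish at $M_{\rm GUT}$. With the beta function coefficients $b_a=(43/5,3,-1)$, integration gives

$$\Delta=\sum_a\frac{C_a}{2b_a}\ln\left(1+\frac{b_a\alpha_{\rm GUT}}{2\pi}\ln\frac{M_{\rm GUT}}M\right)\simeq0.13\tag{2.12}$$

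for the above $M$ and $\alpha_{\rm GUT}^{-1}\simeq22.5$.

### 2.4 Light Dark Matter Candidate

The vacuum expectation values (VEVs) of $H$ and $H'$ leave the gauge transformation $e^{i\pi Q}$ unbroken. Only the multiplets $\chi$ and $\chi'$ are odd under this discrete gauge symmetry [18]. Their lightest member, the Majorana fermion $\chi$, is therefore stable even though the gravitino is lighter. No flavor symmetry is needed.

## 3 Light Dark Matter Phenomenology

### 3.1 Vacuum and Spectra of the Theory

At fixed $v_s$ and leading order in $g_X$, the potential is $V_0+V_0'-(BHH'+{\rm h.c.})$, where

$$V_0=\frac{y^2}4|H|^4+m_H^2|H|^2+\left|yH\Phi+\frac\eta2\tilde\chi^2\right|^2+\eta^2|H\tilde\chi|^2+m_\Phi^2|\Phi|^2+m_{\tilde\chi}^2|\tilde\chi|^2\tag{3.1}$$

and $V_0'$ is its primed copy. The last four terms are non-negative and vanish together only at $\Phi=\tilde\chi=0$. The other $B$-terms from Eq. (2.6) are much smaller than the positive soft mass-squares and do not change this conclusion.

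The global minimum therefore has only the VEVs $v_H$ and $v_H'$, determined by

$$m_H^2+\frac{y^2}2v_H^2=B\frac{v_H'}{v_H}\tag{3.2}$$

and its primed counterpart. For $B\ll|m_H^2|$ the breaking is radiative and $v_H^2\simeq-2m_H^2/y^2$.

Write $H=v_H+(H_R+iG)/\sqrt2$. The fermions of $H$ and $\Phi$ form a Dirac Higgsino $\psi$. Up to relative corrections of order $g_X^2/y^2$ and $B/m_H^2$, the masses are

$$m_\chi=\eta v_H,\qquad m_R=m_\psi=yv_H,\qquad M_{\tilde\chi}^2=m_{\tilde\chi}^2+m_\chi^2,\qquad M_\Phi^2=m_\Phi^2+m_\psi^2.\tag{3.3}$$

Thus the coupling that breaks $U(1)_X$ also makes $H_R$ and $\psi$ heavy.

One combination of $G$ and $G'$ is the eaten Goldstone boson $G_X$. The other is a pseudoscalar $a$. We have

$$m_X^2=8g_X^2(v_H^2+v_H'^2),\qquad m_a^2=B\frac{v_H^2+v_H'^2}{v_Hv_H'},\tag{3.4}$$

and $G=c_XG_X+c_aa$, with $c_X^2=1-c_a^2=v_H^2/(v_H^2+v_H'^2)$.

As an example we take

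$$\begin{gathered}\Lambda=10^6\ {\rm GeV},\quad M=3\times10^{10}\ {\rm GeV},\quad Q_f=6,\quad g_X=0.0103,\\ y=y'=0.90,\quad\eta=0.19,\quad\eta'=0.30,\quad B=8\ {\rm GeV}^2,\end{gathered}\tag{3.5}$$

with the Yukawa couplings given at $\mu_d=100$ GeV. This $B$ corresponds to $c_H=0.13$ for $v_s=5$ TeV. Appendix C gives $m_H^2=-0.84\,m_0^2$ and $m_{H'}^2=-0.89\,m_0^2$. With $m_0\simeq25$ GeV, we obtain $v_H\simeq37$ GeV, $v_H'\simeq38$ GeV and the following spectrum.

| State | $X$ | $a$ | $\chi$ | $\chi'$ | $\tilde\chi,\ \tilde\chi'$ | $H_R,\ \psi$ | $H_R',\ \psi'$ | $\Phi,\ \Phi'$ | $\tilde X$ |
|---|---|---|---|---|---|---|---|---|---|
| Mass (GeV) | 1.54 | 4.0 | 7.0 | 11 | 26, 27 | 33 | 34 | 100 | 480 |

The kinetic mixing is $\theta\simeq1.4\times10^{-4}$, so $\epsilon\equiv\theta\cos\theta_W\simeq1.3\times10^{-4}$. The RGE-induced $A$-terms are below 1 GeV. They give $\langle\Phi\rangle\simeq yAv_H^2/2M_\Phi^2<0.1$ GeV, which we neglect. All numbers here and below are evaluations of the displayed leading-order formulae.

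### 3.2 Light Dark Matter Relic Density

We assume a reheating temperature between a few GeV and about 50 GeV. The dark sector then thermalizes, while the visible superpartners do not overproduce the 7 MeV gravitino.

Both light bosons stay in equilibrium during freeze-out, when the Hubble rate is about $10^{-19}$ GeV. The leptonic width of $X$ is $2\alpha\epsilon^2m_X/3\simeq10^{-10}$ GeV. The pseudoscalar decays through the anomaly of each half of the sector, for which $|\sum Q^3|/(3Q_H)=19/2$. With $f_a^{-2}=(v_H^{-2}+v_H'^{-2})/2$,

$$\Gamma(a\to XX)\simeq\left(\frac{19g_X^2}{8\pi^2f_a}\right)^2\frac{m_a^3}{64\pi}\left(1-\frac{4m_X^2}{m_a^2}\right)^{3/2}\simeq4\times10^{-14}\ {\rm GeV}.\tag{3.6}$$

The fermion $\chi'$ mixes with $\chi$ by an angle $\delta\sim10^{-6}$ through Eq. (2.6). It decays to $\chi X$ at a rate of order $\delta^2m_{\chi'}^3/(16\pi v_H^2)$, which also far exceeds the Hubble rate. It is too heavy to coannihilate.

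Let $r=m_R/m_\chi=y/\eta$. For $r>2$ the $s$-wave channels $XH_R$ and $aH_R$ are closed. For $r\gtrsim3$ their thermal tails and the $H_R$ resonance are negligible as well. Our example has $r=4.7$.

The LDM then annihilates to $XX$, $Xa$ and $aa$. For $m_X\ll m_\chi$ the longitudinal dark photons dominate and may be replaced by $G_X$. Appendix B gives $\sigma v_r=bv_r^2$, where $v_r$ is the relative velocity and

$$b=\frac{\eta^4}{1536\pi m_\chi^2}\sum_{i,j=X,a}c_i^2c_j^2\,\frac{k_{ij}}{m_\chi}\left(3P^2-2Pw_{ij}+w_{ij}^2\right).\tag{3.7}$$

Here $k_{ij}$ is the final-state momentum, and

$$P=\frac{r^2}{r^2-4},\qquad w_{ij}=1-\frac{4m_i^2m_j^2}{(4m_\chi^2-m_i^2-m_j^2)^2}.\tag{3.8}$$

For Eq. (3.5), the bracket in Eq. (3.7) is 3.0 in every channel and the weighted average of $k_{ij}/m_\chi$ is 0.90. Hence $b\simeq1.5\times10^{-8}\,{\rm GeV}^{-2}$.

The standard $p$-wave freeze-out formulae [19] are

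$$\Omega_\chi h^2=\frac{1.07\times10^9\,{\rm GeV}^{-1}\,x_f^2}{3b\sqrt{g_*}\,m_{\rm Pl}},\qquad x_f=\ln\frac{0.91\,b\,m_\chi m_{\rm Pl}}{\sqrt{g_*}\,x_f^{3/2}},\tag{3.9}$$

with $x_f=m_\chi/T_f$ and $m_{\rm Pl}=1.22\times10^{19}$ GeV. Taking $g_*\simeq55$, we find $x_f\simeq21$ and

$$\Omega_\chi h^2\simeq0.12.\tag{3.10}$$

We estimate a 30% uncertainty from the velocity expansion, the variation of $g_*$ and terms of order $m_X^2/m_\chi^2$. Since $b$ scales roughly as $\eta^4$ at fixed $m_\chi$, this amounts to a 7% change in $\eta$. The choice of 7 GeV is made for comparison with [4]. Varying $g_X$ and $\eta$ gives a continuous family of solutions.

The states $\tilde\chi,\tilde\chi',\psi,\psi'$ freeze out earlier, through $s$-wave annihilation. Appendix B gives cross sections of $2.8\times10^{-8}$ and $1.6\times10^{-7}\,{\rm GeV}^{-2}$ for the two scalars, and about $1.2\times10^{-6}\,{\rm GeV}^{-2}$ for each Higgsino. If stable, they would have $\Omega h^2\simeq0.018$, $0.003$ and $5\times10^{-4}$, respectively.

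Each scalar eventually yields one $\chi$ and a gravitino. Together they add about $0.021\,m_\chi/M_{\tilde\chi}\simeq0.006$ to Eq. (3.10). This small component has a velocity below $10^{-4}$ at matter–radiation equality.

### 3.3 Confronting the CMB, BBN and Direct Searches

**CMB.** Planck requires $f_{\rm eff}\langle\sigma v_r\rangle/m_\chi\lesssim3\times10^{-28}\,{\rm cm^3\,s^{-1}\,GeV^{-1}}$ at recombination, where $f_{\rm eff}\le1$ is the deposited energy fraction [6]. The $p$-wave term is negligible then, so we must find the residual $s$-wave terms.

An $s$-wave Majorana pair has $J=0$ and is CP-odd. It cannot produce $aa$, $aX$ or two longitudinal dark photons. It can produce two transverse dark photons, with the same threshold amplitude as in QED:

$$\sigma v_r(X_TX_T)\simeq\frac{g_X^4}{16\pi m_\chi^2}\simeq5\times10^{-29}\ {\rm cm^3\,s^{-1}}.\tag{3.11}$$

It can also produce three pseudoscalars, a channel known to matter for CMB bounds [20]. Including $H_R$ exchange, Appendix B gives, for massless final states,

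$$\sigma v_r(GGG)=\frac{\eta^6}{3072\pi^3m_\chi^2}\int dx_1dx_2\,\mathcal B^2,\qquad|\mathcal B|\le\max\left[\frac14,\frac8{3(r^2-4)}\right].\tag{3.12}$$

The integration region has area $1/2$, so this is at most $4\times10^{-30}\,{\rm cm^3\,s^{-1}}$ in our example. The finite mass of $a$ changes $\mathcal B$ at order $m_a^2/m_\chi^2\simeq0.3$. To cover this we allow $|\mathcal B|=1$, which gives $6\times10^{-29}\,{\rm cm^3\,s^{-1}}$.

Three-body channels with a transverse $X$ carry a further factor of order $g_X^2/\eta^2$. Sommerfeld and bound-state effects are negligible because $\eta^2m_\chi/(8\pi m_X)<10^{-2}$. Altogether,

$$\frac{f_{\rm eff}\langle\sigma v_r\rangle}{m_\chi}\lesssim2\times10^{-29}\ {\rm cm^3\,s^{-1}\,GeV^{-1}},\tag{3.13}$$

even for $f_{\rm eff}=1$.

**BBN.** The long-lived states decay to the gravitino $\tilde G$ with widths [17]

$$\Gamma(\tilde\chi\to\chi\tilde G)=\frac{M_{\tilde\chi}^5}{16\pi F^2}\left(1-\frac{m_\chi^2}{M_{\tilde\chi}^2}\right)^4,\qquad\Gamma(\psi\to G\tilde G)\simeq\frac{m_\psi^5}{64\pi F^2}.\tag{3.14}$$

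The lifetimes are a few times $10^3$ s. Even if all these particles were converted to Higgsinos before decaying, their energy per entropy would be only about $10^{-10}$ GeV.

Their visible energy passes through dark photons, which cannot produce nucleons because $m_X<2m_p$. Mesons affect BBN for lifetimes below about $10^2$ s, and photodissociation matters above about $10^4$ s [21]. Decays with our lifetime and abundance are therefore allowed.

**Direct detection.** A Majorana fermion has no vector current. Exchange of $X$ gives only the anapole interaction

$$\mathcal L=\frac{\mathcal A}2\,\bar\chi\gamma^\mu\gamma_5\chi\;eJ^{\rm em}_\mu,\qquad\mathcal A=\frac{g_X\epsilon}{m_X^2}=\frac{Q_f\,e\,\Delta}{16\pi^2(v_H^2+v_H'^2)}\simeq5.5\times10^{-7}\ {\rm GeV}^{-2}.\tag{3.15}$$

The dark gauge coupling cancels at fixed VEVs.

The coherent amplitude is proportional to $\boldsymbol\sigma\cdot\mathbf v_\perp$, where $\mathbf v_\perp$ is the velocity transverse to the momentum transfer. For a nucleus of charge $Z_N$ and mass number $A_N$, the equivalent spin-independent cross section per nucleon is

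$$\sigma_{\rm eff}=\frac{Z_N^2}{A_N^2}\frac{\mu_p^2e^2\mathcal A^2}\pi\,v_\perp^2\lesssim3\times10^{-48}\ {\rm cm}^2.\tag{3.16}$$

Here $\mu_p$ is the LDM–proton reduced mass, and we used xenon with $v_\perp<800$ km/s. Nuclear magnetic moments change this bound by a few percent.

XENONnT excludes $2.5\times10^{-45}\,{\rm cm}^2$ at 6 GeV. LZ has since strengthened the limits, but at 7 GeV they remain above $10^{-46}\,{\rm cm}^2$ [5]. A Dirac fermion with unit vector charge would lack the factor $v_\perp^2$ and give $4\times10^{-43}\,{\rm cm}^2$. This is why we required a Majorana mass in (II).

**Dark photon searches.** The dark photon decays promptly and visibly. Limits near 1.5 GeV are of order $\epsilon\sim10^{-3}$ [22], so the predicted mixing is allowed.

## 4 Conclusion

We have constructed a $U(1)_X$ extension of the gauge mediated NMSSM in which light dark matter is an ordinary thermal relic. The main results are as follows.

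1. An anomaly-free cubic sector with no holomorphic soft terms and no massless states must be the three-field model, which always contains a light neutralino.
2. The smallest singlet-free sector without such a fermion, and with a gauge-protected Majorana state, is unique. Its charges are $\pm1,\pm2,\pm4$.
3. The coupling $H^2\Phi$ breaks $U(1)_X$ radiatively and closes the dominant $s$-wave channel. The kinetic mixing follows from gauge running of the messenger masses.
4. A 7 GeV Majorana fermion has the observed density and satisfies the CMB, BBN, direct detection and dark photon constraints. No right-handed sneutrino or dark asymmetry is needed.

The construction assumes the symmetry $Z_3'$, vanishing kinetic mixing at $M_{\rm GUT}$ and a low reheating temperature. We have not refitted the visible NMSSM spectrum. The most direct test is a visibly decaying dark photon of GeV mass with $\epsilon\sim10^{-4}$.

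## Appendix A: Uniqueness of the Six-Field Sector

We prove (II). Call the charge of a field with a VEV a *Higgs charge*, and normalize the Higgs charges so that they generate the integers. The unbroken gauge group is generated by $e^{2\pi iQ}$. Let $n_0$ fields have integer charge and $n_1$ have fractional charge, with $n_0+n_1\le6$.

By Section 2.1, $W_{ij}$ is nonsingular. An entry can be nonzero only if $-Q_i-Q_j$ is a Higgs charge. So $W_{ij}$ splits into an integer block and a fractional block, both nonsingular.

Every integer field must therefore occur in a cubic monomial of integer fields. Since there are no singlets, such a monomial either contains three distinct fields or has the form $\phi_1^2\phi_2$. In particular $n_0\ge2$.

In the fractional block, the charge classes $c$ and $-c$ modulo 1 must have equal size. The fields outside the class $1/2$ are thus even in number and have integer total charge. Then $\sum Q_i=0$ makes the number in the class $1/2$ even as well. The Majorana field $\chi$ has charge $-p/2$, with $p$ an odd Higgs charge. Hence $n_1=2$ or $4$.

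For $n_1=2$, call the second fractional field $\chi'$. Nonsingularity requires $W_{\chi'\chi'}\neq0$ or $W_{\chi\chi'}\ne0$.

**Case 1: $n_1=2$ and $W_{\chi'\chi'}\ne0$.** Here $Q_{\chi'}=-p'/2$, with $p'$ an odd Higgs charge. The integer fields have charge sum $(p+p')/2$ and cube sum $(p^3+p'^3)/8$. The cube sum is an integer and $p^2-pp'+p'^2$ is odd, so 8 divides $p+p'$. In particular $p\ne p'$.

There are at most two further integer charges $u,w$, which we set to zero if absent. They obey

$$u+w=-\tfrac12(p+p'),\qquad u^3+w^3=-\tfrac78(p^3+p'^3).\tag{A.1}$$

Suppose $p+p'\neq0$. There are two possibilities.

- Three distinct integer fields have zero total charge. The remaining charge is then $(p+p')/2$, which is nonzero and even, so we may call it $u$. It follows that $w=-(p+p')$. The cubic equation becomes $pp'(p+p')=0$, a contradiction.
- All monomials have the form $\phi_1^2\phi_2$. An odd charge can only belong to $\phi_1$, so $\{u,w\}=\{-2p,-2p'\}$. This contradicts the linear equation.

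Thus $p'=-p$ and $w=-u$. No three distinct integer fields now have zero total charge, so the charge $-2p$ must be present. The six charges are $\pm p/2,\pm p,\pm2p$, as claimed.

**Case 2: $n_1=2$ and $W_{\chi\chi'}\neq0$.** Here $Q_{\chi'}=p/2-q$ for some Higgs charge $q$. The integer fields have charge sum $q$ and cube sum $q^3+\frac34qp(p-2q)$. Integrality requires that 4 divide $q$.

Remove one field of charge $q$. At most three integer fields remain, including one of charge $p$. They have zero charge sum and nonzero cube sum, so there are exactly three. Their charges $p,u,w$ satisfy

$$u+w=-p,\qquad4uw=q(p-2q).\tag{A.2}$$

We may take $u$ odd and $w$ even. If $\nu(x)$ is the exponent of 2 in $x$, then $\nu(q)=\nu(w)+2$.

A monomial containing the removed field requires $q=-x/2$, $q=-2x$ or $q=x$ for some $x\in\{p,u,w\}$. Each option gives $\nu(q)\le\nu(w)+1$. This case is impossible.

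**Case 3: $n_1=4$ and $n_0=2$.** Up to an overall sign the integer charges are $(1,-2)$, and $Q_\chi=-1/2$. A nonzero fractional entry joins two charges whose sum is $-1$ or $2$.

We first show that the four fractional fields can be split into two pairs with such sums. Take a permutation that contributes to the determinant.

- Its even cycles split into pairs.
- Its fixed points have charge $-1/2$, so two of them can be paired.
- In a 3-cycle, two links have the same sum, so two of the charges are equal. These two are joined by the third link, so both are $-1/2$. Pair one with the remaining fixed point, and the other with the third field of the cycle.

The linear anomaly condition requires the two sums to be $-1$ and $2$. Let the corresponding charge differences be $d_1$ and $d_2$. A pair with sum $s$ and difference $d$ has cube sum $(s^3+3sd^2)/4$. The cubic condition therefore reads

$$2d_2^2-d_1^2=7.\tag{A.3}$$

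If $\chi$ is in the first pair, then $d_1=0$ and $d_2^2=7/2$. If it is in the second, then $d_2=3$ and $d_1^2=11$. Neither equation has a rational solution.

Only Case 1 survives, which proves (II). The spectrum in Section 3.1 shows that the bound is attained.

## Appendix B: Annihilation Amplitudes

Let $m=m_\chi$, $f=\sqrt2v_H$ and $\zeta=m/f=\eta/\sqrt2$. At leading order in $g_X$ and $B/m_R^2$, the relevant terms are

$$\mathcal L\supset-\frac\zeta2\bar\chi(H_R+i\gamma_5G)\chi-\frac{m_R^2}{8f^2}\left(H_R^2+G^2+2fH_R\right)^2.\tag{B.1}$$

**Two pseudoscalars.** For $\chi(p_1)\chi(p_2)\to G(k_1)G(k_2)$, fermion exchange and $H_R$ exchange give

$$\mathcal M=\frac m{f^2}\left[m\left(\frac1{t-m^2}-\frac1{u-m^2}\right)\bar v_2\,\gamma\!\cdot\!k_1\,u_1+\frac{m_R^2}{m_R^2-s}\,\bar v_2u_1\right].\tag{B.2}$$

Take $\mathbf p_1$ along $\hat{\mathbf z}$ and $\mathbf k_1=k\mathbf n$, with $\mathbf n\cdot\hat{\mathbf z}=\cos\vartheta$. Near threshold,

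$$\bar v_2\gamma^0u_1=0,\qquad\bar v_2\boldsymbol\gamma u_1=2m\mathbf S,\qquad\bar v_2u_1=-mv_r\,\hat{\mathbf z}\cdot\mathbf S,$$

where $\sum_{\rm spins}S^iS^{j*}=2\delta^{ij}$. The difference of the two fermion propagators is $-2mv_rk\cos\vartheta/(k_1\cdot k_2)^2$. Therefore

$$\mathcal M=\zeta^2v_r\left(w\cos\vartheta\,\mathbf n-P\hat{\mathbf z}\right)\cdot\mathbf S,\qquad w=\frac{4m^2k^2}{(k_1\cdot k_2)^2}.\tag{B.3}$$

This $w$ equals $w_{ij}$ in Eq. (3.8).

The spin and angular average of $|\mathcal M|^2$ is $\zeta^4v_r^2(3P^2-2Pw+w^2)/6$. Flux, phase space and the identical-particle factor supply $(k/m)/(64\pi m^2)$. Projecting each $G$ on the mass eigenstates gives Eq. (3.7).

**Three pseudoscalars.** At threshold let $p=(m,\mathbf 0)$ and $x_i=E_i/m$, so that $\sum x_i=2$. The spin singlet is selected by $u\bar v\to(\gamma\cdot p+m)\gamma_5/\sqrt2$. With $\mathcal N=2\sqrt2m$, this gives

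$$\bar v\gamma_5u=\mathcal N,\qquad\bar v\gamma_5(\gamma\!\cdot\!k_i)u=\mathcal Nmx_i,\qquad\bar v(\gamma\!\cdot\!k_j)\gamma_5(\gamma\!\cdot\!k_i)u=-\mathcal N\,k_i\!\cdot\!k_j.\tag{B.4}$$

Define

$$P_i=\frac{r^2}{r^2-4(1-x_i)},\qquad A_0=\frac{\sum_ix_i(1-x_i)}{x_1x_2x_3}.\tag{B.5}$$

In units of $\zeta^3\mathcal N/m^2$, the three classes of diagrams contribute to $i\mathcal M$ as follows.

- Emission of all three $G$ from the fermion line gives $-A_0$.
- Emission of one $G$ and a virtual $H_R\to GG$ gives $\sum_iP_i$.
- An $s$-channel $G$, followed by the quartic vertex or $H_R$ exchange, gives $-\sum_i(1-x_i)P_i$.

Their sum is

$$\mathcal B=\sum_ix_iP_i-A_0.\tag{B.6}$$

It vanishes when any $x_i\to0$, as expected for a soft Goldstone boson.

The spin average is $1/4$, the symmetry factor is $1/6$, and the flux factor is $1/4m^2$. Together with the phase space $m^2dx_1dx_2/32\pi^3$, they give the prefactor in Eq. (3.12).

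To bound $\mathcal B$, set $z_i=1-x_i\ge0$, so that $\sum z_i=1$. Let $e_2$ and $e_3$ be the elementary symmetric polynomials in the $z_i$. They obey $9e_3\le e_2\le1/3$. Then

$$2\le A_0=\frac{2e_2}{e_2-e_3}\le\frac94,\qquad0\le\sum_ix_iP_i-2\le\frac{8e_2}{r^2-4}\le\frac8{3(r^2-4)}.\tag{B.7}$$

This proves the bound in Eq. (3.12).

**Long-lived states.** For $\tilde\chi\tilde\chi^*\to GG$, the term $\eta^2|H\tilde\chi|^2$ and $H_R$ exchange give $\mathcal M=\eta^2s/(m_R^2-s)$. For $\psi\bar\psi\to H_RG$, Eq. (B.4) gives the spin-singlet amplitude $|\mathcal M|=\sqrt2y^2(1-m_R^2/4m_\psi^2)$. Neglecting $m_X$ and $m_a$, we obtain

$$\sigma v_r(\tilde\chi\tilde\chi^*)=\frac{\eta^4M_{\tilde\chi}^2}{4\pi(4M_{\tilde\chi}^2-m_R^2)^2},\qquad\sigma v_r(\psi\bar\psi)=\frac{y^4}{64\pi m_\psi^2}\left(1-\frac{m_R^2}{4m_\psi^2}\right)^3.\tag{B.8}$$

The abundances in Section 3.2 follow from the $s$-wave formula for a particle and its antiparticle, $\Omega h^2=2.14\times10^9\,{\rm GeV}^{-1}x_f/(\sqrt{g_*}\,m_{\rm Pl}\,\sigma v_r)$. We used $x_f\simeq24$–$28$ and $g_*\simeq72$.

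## Appendix C: One-Loop RGEs and Their Solution

Define $\tau=\ln(\mu/M)/16\pi^2$, $Y=y^2$ and $K=\eta^2$. Also define

$$\Sigma_y=2m_H^2+m_\Phi^2,\qquad\Sigma_\eta=m_H^2+2m_{\tilde\chi}^2,\qquad\beta_y=5Y+2K,\qquad\beta_\eta=2Y+5K.$$

Neglecting $g_X^2$ and the $A$-terms, the general formulae of [23] give

$$\frac{dY}{d\tau}=Y\beta_y,\qquad\frac{dK}{d\tau}=K\beta_\eta,\tag{C.1}$$

$$\frac{dm_H^2}{d\tau}=2Y\Sigma_y+K\Sigma_\eta,\qquad\frac{dm_\Phi^2}{d\tau}=Y\Sigma_y,\qquad\frac{dm_{\tilde\chi}^2}{d\tau}=2K\Sigma_\eta.\tag{C.2}$$

It follows that

$$\frac{d\Sigma_y}{d\tau}=5Y\Sigma_y+2K\Sigma_\eta,\qquad\frac{d\Sigma_\eta}{d\tau}=2Y\Sigma_y+5K\Sigma_\eta.\tag{C.3}$$

These are the linearized equations for $(\ln Y,\ln K)$, an instance of the general relation between soft and supersymmetric RGEs [24]. Substitution shows that $(\beta_y,\beta_\eta)$ and $(1+\tau\beta_y,1+\tau\beta_\eta)$ are both solutions.

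At $\tau=0$ we have $(\Sigma_y,\Sigma_\eta)=(24,6)\,m_0^2$. Writing $Y_0\ne K_0$ for the couplings there, we find

$$\Sigma_j=\frac{6m_0^2}{Y_0-K_0}\Big[\beta_j-(Y_0+6K_0)(1+\tau\beta_j)\Big],\qquad j=y,\eta.\tag{C.4}$$

The combination $2m_H^2-4m_\Phi^2-m_{\tilde\chi}^2=-57m_0^2$ does not run. Hence

$$m_H^2=\frac{8\Sigma_y+\Sigma_\eta-114m_0^2}{21},\qquad m_\Phi^2=\Sigma_y-2m_H^2,\qquad m_{\tilde\chi}^2=\frac{\Sigma_\eta-m_H^2}2.\tag{C.5}$$

For $K\to0$ we have $Y/Y_0=1+5\tau Y$, and Eq. (C.5) reduces to Eq. (2.9).

It remains to relate the couplings at the two scales. With $u=K/Y$, Eq. (C.1) implies

$$\frac{Y^3u^5}{(1-u)^7}={\rm constant},\qquad\frac1{Y_0}=\frac1Y+\tau(5+2\bar u),\tag{C.6}$$

where $\bar u$ is the average of $u$ over the running. For Eq. (3.5), $\tau=-0.1236$. Solving Eq. (C.6) iteratively, with a three-point Simpson average for $\bar u$, gives the following values. Mass-squares are in units of $m_0^2$.

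| Sector | $\bar u$ | $Y_0$ | $K_0$ | $\Sigma_y$ | $\Sigma_\eta$ | $m_H^2$ | $m_{\tilde\chi}^2$ | $m_\Phi^2$ |
|---|---|---|---|---|---|---|---|---|
| unprimed | 0.0376 | 1.647 | 0.0490 | 11.91 | 1.10 | −0.84 | 0.97 | 13.6 |
| primed | 0.0945 | 1.686 | 0.1275 | 11.78 | 0.95 | −0.89 | 0.92 | 13.6 |

Continuing to $M_{\rm GUT}$ gives $y\simeq2.4$ and $y'\simeq2.5$, both below $\sqrt{4\pi}$.

The omitted gaugino term is a fraction $4N_Xg_X^2|\tau|\simeq4\%$ of the boundary mass-squares. Together with two-loop and threshold effects, we estimate a 20% uncertainty in $m_H^2$. Since $m_H^2\propto g_X^4$, this amounts to a 5% change in the required $g_X$.
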